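\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Rp}{\mathbb{R}^{n+1}_+}
\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\va}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\textbf{Compactness of conformal metrics with constant fractional
$Q$-curvature on Poincar\'e--Einstein manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
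\maketitle

\begin{abstract}
We consider the fractional Yamabe equation of order $2\gamma\in(0,2)$ on the conformal infinity $M^n$ of a Poincar\'e--Einstein manifold other than hyperbolic space. Under the usual spectral condition, we prove that its positive solutions are bounded in $C^2$ and bounded away from zero if $n<12+2\gamma$, or if $M$ is locally conformally flat, or if the Weyl tensor of $M$ and its covariant derivative have no common zero. No positive mass hypothesis is made. We compare a concentrating solution with an exact subsolution built from the distance function of the Einstein metric. The normalized difference converges to a solution of a linear integral equation, whose Pohozaev identity is incompatible with volume comparison.
\end{abstract}

\section{Introduction}

Let $(X,g_+)$ be a connected Poincar\'e--Einstein manifold of dimension $n+1\ge4$ with smooth conformal infinity $(M,[g])$. Thus $Ric_{g_+}=-ng_+$, $X$ is the interior of a compact manifold $\bar X$ with boundary $M$, and $g_+$ has a $C^2$ conformal compactification inducing $g$. Let $r$ be the geodesic defining function of $g$. Fix $\gamma\in(0,1)$ and put
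\[
a=\frac{n-2\gamma}{2},\qquad p=\frac{n+2\gamma}{n-2\gamma},\qquad \Lambda=a(n-a)=\frac{n^2}{4}-\gamma^2 .
\]
We make the standard assumption on the bottom of the spectrum,
\be\label{spectral}
\lambda_1(-\Delta_{g_+})>\Lambda .
\ee
By Lee \cite{Lee}, it holds whenever $(M,[g])$ has nonnegative Yamabe invariant. Each $u\in C^\infty(M)$ then has a unique extension $v=u+O(r^{2\gamma})$ with $(\Delta_{g_+}+\Lambda)(r^av)=0$. The fractional conformal Laplacian of Graham--Zworski \cite{GZ} is given by (see \cite{CG})
\[
P_\gamma^g u=-\kappa_\gamma\lim_{r\to0}r^{1-2\gamma}\pa_rv,\qquad \kappa_\gamma=2^{2\gamma-1}\frac{\Gamma(\gamma)}{\Gamma(1-\gamma)} .
\]
It obeys the law $P^{u^{2/a}g}_\gamma\phi=u^{-p}P^g_\gamma(u\phi)$. Up to scaling, the metrics in $[g]$ with constant positive fractional $Q$-curvature therefore correspond to the case $q=p$ of
\be\label{main}
P^g_\gamma u=\kappa_\gamma u^{q},\qquad u>0\quad\mbox{on }M .
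\ee
Existence results for this equation are due to Gonz\'alez--Qing \cite{GQ}, Kim--Musso--Wei \cite{KMW3} and Mayer--Ndiaye \cite{MN}, among others.

Our subject is the compactness of the set of all solutions. For the Yamabe equation the question goes back to Schoen \cite{Sch}. Off the round sphere, compactness holds for $n\le24$ by Khuri--Marques--Schoen \cite{KMS}, and it can fail for $n\ge25$ by Brendle \cite{Br} and Brendle--Marques \cite{BM}. Li--Zhang \cite{LZ} proved it in all dimensions when $|W_g|+|\nabla W_g|>0$, where $W_g$ is the Weyl tensor. Li--Xiong \cite{LX} treated the fourth order equation by a blow up analysis for integral equations, assuming a positive Green's function. Mazumdar--Premoselli \cite{MP} extended their results to all even orders, and Gong--Kim--Wei \cite{GKW1,GKW2,GKW3} determined the sharp dimensions.

Much less is known for non-integer $\gamma$. Qing--Raske \cite{QR} studied Kleinian manifolds with small Poincar\'e exponent. On asymptotically hyperbolic manifolds, Kim--Musso--Wei constructed noncompact examples in dimensions $n\ge25$ \cite{KMW2}. They proved compactness, under a lower bound on $n$, when the boundary is nowhere umbilic \cite{KMW1}. The boundary of a Poincar\'e--Einstein manifold is umbilic everywhere, so their theorem never applies to it. The value $\gamma=1/2$ gives a Yamabe problem with boundary, which has its own literature; see \cite{FO,Al,KMW4}. For $\gamma\ne1/2$, we know of no compactness theorem for \eqref{main} on non-hyperbolic Poincar\'e--Einstein manifolds in any dimension.

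\begin{thm}\label{thm:main}
Let $(X,g_+)$ be as above and not isometric to hyperbolic space. Let $\gamma\in(0,1)$ satisfy \eqref{spectral}, and assume one of the following:
\begin{itemize}
\item[(i)] $n<12+2\gamma$;
\item[(ii)] $(M,g)$ is locally conformally flat;
\item[(iii)] $|W_g|+|\nabla W_g|>0$ on $M$.
\end{itemize}
Then for each $\delta>0$ there is $C=C(X,g_+,g,\gamma,\delta)$ such that every smooth solution of \eqref{main} with $1+\delta\le q\le p$ satisfies
\[
\|u\|_{C^2(M)}+\|1/u\|_{C^2(M)}\le C .
\]
\end{thm}

Case (i) contains $3\le n\le12$ for every $\gamma$, and $n=13$ for $\gamma>1/2$. Hyperbolic space must be excluded because of the conformal group of the sphere. Theorem \ref{thm:main} follows from a local statement. We call $\bar\xi\in M$ a blow up point of $\{u_i\}$ if $u_i(x_i)\to\infty$ for some $x_i\to\bar\xi$.

\begin{thm}\label{thm:local}
Let $(X,g_+)$ satisfy \eqref{spectral} and not be isometric to hyperbolic space. Let $u_i$ solve \eqref{main} with exponents $q_i\in[1+\delta,p]$, and let $\bar\xi$ be a blow up point. Then $n\ge12+2\gamma$, $W_g(\bar\xi)=0$, $\nabla W_g(\bar\xi)=0$, and $g$ is not conformally flat in any neighborhood of $\bar\xi$.
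\end{thm}

We do not claim that $12+2\gamma$ is sharp, and we do not decide whether blow up occurs at the points that Theorem \ref{thm:local} allows. Proposition \ref{prop:key} reduces compactness in every dimension to the sign of an explicit quadratic expression in polynomial tensors.

The scheme of the proof comes from Li--Xiong \cite{LX} and Jin--Li--Xiong \cite{JLX2}. Once the equation is written as an integral equation with a positive kernel, everything far from a bubble acts on it through a nonnegative remainder. A comparison principle and the Pohozaev identity of the integral equation then give a sign restriction. We apply this scheme to the difference between the solution and one bubble. Only a lower bound for that difference is needed, so we do not have to show that blow up points are isolated or simple. A related combination of a one-sided bound with nondegeneracy was used for the critical Lane--Emden system in \cite{GHPY,HJZZ}.

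The main difficulty is that $P_\gamma^g$ depends on the whole of $(X,g_+)$. We avoid expanding it by taking as a bubble the hyperbolic spherical function of the distance to a point of $X$. This function satisfies the nonlinear boundary condition exactly, and its interior error is the nonnegative defect in the Laplacian comparison theorem. Far from the bubble, the defect does the work of a positive mass theorem. Near the bubble it is quadratic in the Weyl tensor of $g_+$, and the Pohozaev identity sees its first moment over directions. We find the sign of this moment by differentiating the volume of a geodesic ball with respect to its center. Distance functions were used to relate Yamabe type constants and volume ratios on Poincar\'e--Einstein manifolds by Dutta--Javaheri \cite{DJ}, Li--Qing--Shi \cite{LQS} and, in the fractional case, Wang--Zhou \cite{WZ}.

Section \ref{s:pre} fixes notation and describes the model problem. The subsolutions are constructed in Section \ref{s:bubble}. Section \ref{s:defect} expands their defect and proves the positivity of its first moment. Section \ref{s:blowup} contains the blow up analysis, and the two theorems are proved in Section \ref{s:proofs}. The local estimates we quote are stated in the appendix.

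\section{Preliminaries}\label{s:pre}

Points of $\Rp$ are written $Y=(x,r)$. We set $B_R^+=\{Y\in\Rp:|Y|<R\}$, $O_\lambda=(0,\lambda)$ and $O=O_1$. The hyperbolic metric is $r^{-2}|\ud Y|^2$, and $(\rho,\theta)\in(0,\infty)\times\Sn$ denote polar coordinates about the base point under discussion. The vertical component of $\theta$ is $\theta_{n+1}$. We write $f_\pm=\max\{\pm f,0\}$ and pass to subsequences without comment. Note that $ap=a+2\gamma=n-a$.

\subsection{The extension problem}

By \cite{CDLS,FG}, in a collar $M\times(0,2r_0)$ we have
\be\label{FG}
g_+=r^{-2}(\ud r^2+g_r),\qquad g_r=g+\sum_{1\le j<n/2}r^{2j}g^{(2j)}+O(r^n\log r).
\ee
The expansion is polyhomogeneous and the tensors $g^{(2j)}$ are locally determined by $g$. We compose $r$ with a concave function which is the identity on $[0,r_0]$ and is constant on $[3r_0/2,\infty)$. Then $r$ is smooth and positive on $X$, and
\be\label{logr}
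|\nabla\log r|_{g_+}\le1\quad\mbox{on }X .
\ee
The metric $\bar g=r^2g_+$ is of class $C^{n-1}$ on $\bar X$. Let $H$ be the Sobolev space $H^1(\bar X,r^{1-2\gamma}\ud v_{\bar g})$, and define
\[
\cQ(v,\zeta)=\int_Xr^{1-2\gamma}\big(\langle\nabla v,\nabla\zeta\rangle_{\bar g}+Ev\zeta\big)\ud v_{\bar g},\qquad E=-r^{-a-2}(\Delta_{g_+}+\Lambda)r^a .
\]
Near $M$ we have $E=-\frac a{2r}\mathrm{tr}_{g_r}\pa_rg_r$, so $E$ is bounded. For $\zeta$ with compact support in $X$,
\be\label{Qint}
\cQ(v,\zeta)=-\int_Xr^a\zeta\,(\Delta_{g_+}+\Lambda)(r^av)\,\ud v_{g_+}.
\ee
The extension $v$ of a solution of \eqref{main} satisfies
\be\label{weak}
\cQ(v,\zeta)=\int_Mv^q\zeta\,\ud v_g\qquad\mbox{for all }\zeta\in H .
\ee

\begin{lem}\label{lem:coercive}
The extension of a solution of \eqref{main} is positive on $\bar X$. If \eqref{main} has a solution for some $q$, then
\be\label{coercive}
\|\zeta\|_H^2+\|\zeta\|^2_{L^{p+1}(M)}\le C_0\,\cQ(\zeta,\zeta)\qquad\mbox{for all }\zeta\in H .
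\ee
\end{lem}

\begin{proof}
The function $v_-$ has compact support in $X$, so \eqref{spectral} and \eqref{Qint} give $v_-=0$. Thus $v>0$ by the strong maximum principle. Testing \eqref{weak} with $\zeta^2/v$ gives
\[
\cQ(\zeta,\zeta)=\int_Xr^{1-2\gamma}v^2|\nabla(\zeta/v)|^2+\int_Mv^{q-1}\zeta^2 ,
\]
which is positive for $\zeta\neq0$. Since $\cQ$ is a compact perturbation of the inner product of $H$, it is coercive. The trace inequality completes the proof.
\end{proof}

We assume \eqref{coercive} from now on, since otherwise there is nothing to prove.

\subsection{The standard bubble}

On $\Rp$ let $Lf=-\mathrm{div}(r^{1-2\gamma}\nabla f)$ and $\pa_\gamma f=-\lim_{r\to0}r^{1-2\gamma}\pa_rf$. Let $\dot H$ be the completion of $C_c^\infty(\overline{\Rp})$ in the norm $(\int r^{1-2\gamma}|\nabla f|^2)^{1/2}$. It consists of the functions of finite energy whose trace lies in $L^{p+1}(\R^n)$. The Green's function of $(L,\pa_\gamma)$ with pole at $(x,0)$ is
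\[
G(x,Y)=c_{n,\gamma}|Y-(x,0)|^{-2a};
\]
see \cite{CS}. For a constant $c>0$ to be chosen, let
\[
\varphi(\rho)=c\int_{\Sn}(\cosh\rho-\theta_{n+1}\sinh\rho)^{-a}\ud\theta .
\]
This is the regular solution of $\varphi''+n\coth\rho\,\varphi'+\Lambda\varphi=0$. It is positive, $\varphi'<0$ on $(0,\infty)$, and $\varphi''(0)<0$. For large $\rho$, the Frobenius method gives
\be\label{frob}
\varphi(\rho)=e^{-a\rho}\alpha_1(e^{-2\rho})-e^{-(a+2\gamma)\rho}\alpha_2(e^{-2\rho}),
\ee
with $\alpha_1,\alpha_2$ analytic near $0$ and $\alpha_1(0)>0$. In particular $\varphi+|\varphi'|\le Ce^{-a\rho}$.

Let $\cU_{\xi,\lambda}=r^{-a}\varphi(\rho)$, where $\rho$ is the hyperbolic distance to $(\xi,\lambda)$. It solves $L\cU_{\xi,\lambda}=0$, and it is the bounded extension of its trace
\[
U_{\xi,\lambda}(x)=\alpha_1(0)\Big(\frac{\lambda}{\lambda^2+|x-\xi|^2}\Big)^a .
\]
We fix $c$ so that $\pa_\gamma\cU_{\xi,\lambda}=U_{\xi,\lambda}^p$. Equivalently,
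\be\label{normal}
2\gamma\alpha_2(0)=\alpha_1(0)^p,\qquad \cU_{\xi,\lambda}(Y)=\int_{\R^n}G(x,Y)U_{\xi,\lambda}(x)^p\,\ud x .
\ee
We write $\cU=\cU_{0,1}$ and $U=U_{0,1}$, and a dot denotes $\pa_\lambda$ at $(\xi,\lambda)=(0,1)$. By the first variation of distance,
\be\label{dotU}
\dot\cU=r^{-a}|\varphi'(\rho)|\,\theta_{n+1},\qquad r^{-a}(\varphi+|\varphi'|)(\rho)\le C(1+|Y|)^{-2a},
\ee
where we used $2\cosh\rho=(1+|Y|^2)/r$.

\begin{thm}[\cite{JLX1}]\label{thm:liouville}
Let $1<q\le p$, and let $f\ge0$, $f\not\equiv0$, be a weak solution of $Lf=0$ in $\Rp$, $\pa_\gamma f=f^q$ on $\R^n$. Then $q=p$ and $f=\cU_{\xi,\lambda}$ for some $(\xi,\lambda)$.
\end{thm}

\begin{lem}\label{lem:phi}
The function $e^{a\rho}|\varphi'(\rho)|$ is increasing on $(0,\infty)$.
\end{lem}

\begin{proof}
The function $y=-e^{a\rho}\varphi'$ is positive, $y'(0)>0$, and
\[
y''+(n\coth\rho-2a)y'=\big(an(\coth\rho-1)+n\sinh^{-2}\rho\big)y>0 .
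\]
Hence $y'$ cannot have a first zero.
\end{proof}

\section{Bubbles centered at interior points}\label{s:bubble}

Let $Z=(\xi,\mu)$ be a point of the collar, with $\mu<r_0$ and $r_0$ small. Put
\[
\rho=\mathrm{dist}_{g_+}(Z,\cdot),\qquad w_Z=r^{-a}\varphi(\rho).
\]
Constants in this section do not depend on $Z$. Part (ii) of the next lemma is of the kind proved in \cite{DJ,LQS}.

\begin{lem}\label{lem:dist}
(i) $0<w_Z\le C\mu^a\big(\mu^2+\mathrm{dist}_{\bar g}(\xi,\cdot)^2\big)^{-a}$ on $X$.

(ii) The function $\beta=\rho+\log r$ satisfies $|\pa_r\beta|\le Cr/\mu^2$ and $|\nabla_x\beta|_{g_r}\le C/\mu$ a.e.\ in $\{r<\mu\}$.
\end{lem}

\begin{proof}
Let $c:[0,\ell]\to X$ be a minimizing unit speed geodesic from $Z$ to $Y$.

(i) By \eqref{logr}, $r(c(s))\le\min\{\mu e^s,r(Y)e^{\ell-s}\}$. So the $\bar g$-length of $c$ is at most $2(\mu r(Y)e^\ell)^{1/2}$, and also $\mu^2\le\mu r(Y)e^\ell$. Now use $\varphi(\ell)\le Ce^{-a\ell}$.

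(ii) Let $r(Y)<\mu$ and $t=-\log r$. By \eqref{FG}, $\nabla^2t=(1+O(r^2))(g_+-\ud t^2)$. After the last time at which $r(c)=\mu$, the function $y=(t\circ c)'$ therefore satisfies $y'=(1+O(r^2))(1-y^2)$, and it starts with $y\ge0$. Thus $y\ge0$, and either $y\equiv1$ or
\[
\big(\log(1-y^2)\big)'\le(-2+Ce^{-2t})(t\circ c)' .
\]
Integration gives $1-y^2\le Cr^2/\mu^2$. If $\rho$ is differentiable at $Y$, then $r\pa_r\beta=1-y$ and $r^2|\nabla_x\beta|_{g_r}^2=1-y^2$ there.
\end{proof}

By the Laplacian comparison theorem,
\[
m=n\coth\rho-\Delta_{g_+}\rho
\]
is a nonnegative Radon measure on $X$. We call it the defect.

\begin{prop}\label{prop:sub}
We have $w_Z\in H\cap C(\bar X)$. The functional
\[
\cE_Z(\zeta)=\int_Mw_Z^p\zeta\,\ud v_g-\cQ(w_Z,\zeta),\qquad\zeta\in H,
\]
is nonnegative for $\zeta\ge0$, and for $\zeta\in C^1(\bar X)$ it equals $\int_Xr^a\zeta\,|\varphi'(\rho)|\,m\,\ud v_{g_+}$.
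\end{prop}

\begin{proof}
Near $M$, \eqref{frob} gives
\be\label{wexp}
w_Z=e^{-a\beta}\alpha_1(r^2e^{-2\beta})-r^{2\gamma}e^{-(a+2\gamma)\beta}\alpha_2(r^2e^{-2\beta}).
\ee
By Lemma \ref{lem:dist}(ii), $\beta$ is Lipschitz up to $M$, so $w_Z\in H\cap C(\bar X)$. By the same lemma and \eqref{normal}, $-r^{1-2\gamma}\pa_rw_Z\to w_Z^p|_M$ essentially uniformly as $r\to0$.

Let $\chi$ be a cutoff on $[0,\infty)$ with $\chi=1$ near $0$ and $0\le\chi\le1$. It follows that $\cQ(w_Z,\chi(r/\epsilon)\zeta)\to\int_Mw_Z^p\zeta$ as $\epsilon\to0$, for every $\zeta\in C^1(\bar X)$. Hence $\cE_Z(\zeta)=\lim\cE_Z((1-\chi(r/\epsilon))\zeta)$. In the interior we have
\[
(\Delta_{g_+}+\Lambda)\varphi(\rho)=\varphi'(\rho)(\Delta_{g_+}\rho-n\coth\rho)=|\varphi'(\rho)|\,m ,
\]
and \eqref{Qint} gives the formula. Nonnegativity on $H$ follows by density.
\end{proof}

The next proposition takes the place of a positive mass theorem. Its rigidity step is the familiar splitting argument for Busemann functions; compare \cite{CaG}.

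\begin{prop}\label{prop:far}
Suppose that $X$ is not hyperbolic space, and let $Z_i=(\xi_i,\mu_i)$ with $\mu_i\to0$. Along a subsequence there are nonnegative functions $\Theta_i\in H$ such that
\[
\cQ(\Theta_i,\zeta)\le\cE_{Z_i}(\zeta)\qquad\mbox{for all }0\le\zeta\in H,
\]
and $\mu_i^{-a}\Theta_i$ converges uniformly near $M$ to a positive continuous function $\Theta$.
\end{prop}

\begin{proof}
The functions $\mathrm{dist}_{g_+}(Z_i,\cdot)+\log\mu_i$ are $1$-Lipschitz and locally bounded, so they converge locally uniformly to some $\mathfrak b$. From each point there is a ray along which $\mathfrak b$ decreases at unit rate. By \eqref{frob}, $\mu_i^{-a}r^aw_{Z_i}\to\alpha_1(0)e^{-a\mathfrak b}$ weakly in $H^1_{loc}(X)$. In particular $(\Delta_{g_+}+\Lambda)e^{-a\mathfrak b}$ is a nonnegative measure.

Suppose that this measure is zero. Then $\mathfrak b$ is smooth, $|\nabla\mathfrak b|=1$ and $\Delta\mathfrak b=n$. Bochner's formula gives $|\nabla^2\mathfrak b|^2=n$, whence $\nabla^2\mathfrak b=g_+-\ud\mathfrak b^2$. So $X=\R\times N$ and $g_+=\ud\mathfrak b^2+e^{2\mathfrak b}g_N$, with $N$ complete. A conformally compact manifold has bounded curvature and positive injectivity radius. Letting $\mathfrak b\to-\infty$, the first property forces $N$ to be flat and the second forces it to be simply connected. Thus $X$ is hyperbolic space, which is excluded.

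We can therefore choose $\chi\in C_c^\infty(X)$ with $0\le\chi\le1$ and $\lim\mu_i^{-a}\cE_{Z_i}(\chi)>0$. By \eqref{coercive}, there is $\Theta_i\in H$ with $\cQ(\Theta_i,\zeta)=\cE_{Z_i}(\chi\zeta)$ for all $\zeta\in H$. Testing with $(\Theta_i)_-$ shows that $\Theta_i\ge0$. The functions $\mu_i^{-a}\Theta_i$ converge weakly in $H$ to a nonzero supersolution $\Theta\ge0$, which is positive in $X$ by the strong maximum principle. Near $M$ all these functions solve the homogeneous Neumann problem. Proposition \ref{prop:local} gives the uniform convergence and the positivity of $\Theta$ on $M$.
\end{proof}

\section{Expansion of the defect and its first moment}\label{s:defect}

Fix a sequence $Z_i=(\xi_i,\mu_i)$ with $\xi_i\to\bar\xi$ and $\mu_i\to0$. Using $g$-normal coordinates at $\xi_i$, define
\[
\Psi_i(x,r)=(\exp_{\xi_i}(\mu_ix),\mu_ir).
\]
Then $\Psi_i(O)=Z_i$ and $\Psi_i^*g_+=r^{-2}\bar g_i$, where $\bar g_i$ tends to the Euclidean metric in $C^2_{loc}(\overline{\Rp})$.

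Let $\bar W$ and $W_+=r^{-2}\bar W$ be the covariant Weyl tensors of $\bar g$ and $g_+$. With derivatives taken in the undilated coordinates at $\xi_i$, set
\be\label{eta}
\eta_i=\mu_i^a+\sum_{0\le j\le a-2}\mu_i^{j+2}|\pa^j\bar W(\xi_i)| .
\ee
The sum is empty if $a<2$. We have $\bar W\in C^{n-3}$, and $\lfloor a\rfloor-1\le n-3$. By Taylor's formula, whose remainder is $o(\mu_i^a)$,
\be\label{Wlimit}
\eta_i^{-1}r^2\Psi_i^*W_+\to\cW\quad\mbox{locally uniformly in }\overline{\Rp}.
\ee
The components of $\cW$ are polynomials in $Y$ of degree at most $a-2$. If $\cW=0$, then $\mu_i^a/\eta_i\to1$.

We regard $\sW=r^{-2}\cW$ as a tensor on hyperbolic space. It has the symmetries of a curvature tensor. It also satisfies the second Bianchi identity, because $W_+$ does and the identity passes to the limit in distributions. Write $\sW=\sum_{2\le d\le a}\sW_d$, where $r^2\sW_d$ has homogeneous components of degree $d-2$. The jets of $\bar g$ which enter \eqref{eta} are even in $r$, by \eqref{FG}. So for the isometries $D_\lambda(Y)=\lambda Y$ and $\iota(x,r)=(-x,r)$ we have
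\be\label{parity}
D_\lambda^*\sW_d=\lambda^d\sW_d,\qquad\iota^*\sW_d=(-1)^d\sW_d .
\ee

Let $c$ be the hyperbolic geodesic from $O_\lambda$ with direction $\theta$. Let $\mathsf T(t)$ be the symmetric matrix of $\sW(\cdot,c',\cdot,c')$ in a parallel orthonormal frame along $c$. Define
\be\label{Sm}
\mathsf S(\rho)=\int_0^\rho\frac{\sinh^2t}{\sinh^2\rho}\,\mathsf T(t)\,\ud t,\qquad
\sm_\lambda(\rho,\theta)=\int_0^\rho\frac{\sinh^2t}{\sinh^2\rho}\,|\mathsf S(t)|^2\,\ud t .
\ee

\begin{lem}\label{lem:defect}
Let $\rho_i=\mathrm{dist}_{g_+}(Z_i,\Psi_i(\cdot))$, and let $m_i$ be its defect. For each $R>1$ and large $i$, $\rho_i$ is smooth in $B_R^+\setminus\{O\}$ and
\[
0\le m_i\le C(R)\,\eta_i^2r^2\quad\mbox{in }B_R^+ .
\]
Moreover $\eta_i^{-2}m_i\to\sm_1$ locally uniformly in $\Rp\setminus\{O\}$, and $\mu_i^aw_{Z_i}\circ\Psi_i\to\cU$ uniformly in $B_R^+$. For the base points $\Psi_i(O_\lambda)$, the defect divided by $\eta_i^2$ converges to $\sm_\lambda$, locally uniformly in $(\lambda,\rho,\theta)$.
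\end{lem}

\begin{proof}
We work in the dilated coordinates, and constants may depend on $R$. Let $Y\in B_R^+$. A horizontal segment followed by a vertical one shows that $\ell=\rho_i(Y)\le C-\log r(Y)$. By \eqref{logr}, any minimizing geodesic $c$ from $O$ to $Y$ satisfies
\be\label{rc}
e^{-t}\le r(c(t))\le r(Y)e^{\ell-t}\le Ce^{-t}.
\ee
So $c$ has bounded $\bar g_i$-length and stays in a fixed half ball $B^+_{R'}$. Use a fixed cutoff to make $\bar g_i$ Euclidean outside $B^+_{2R'}$. For large $i$, the resulting metric $r^{-2}\bar g_i$ on $\Rp$ is complete and negatively curved. By the Cartan--Hadamard theorem, $c$ is unique and has no conjugate points. Hence $\rho_i$ is smooth off $O$. It converges locally uniformly in $\Rp$ to the hyperbolic distance. By Lemma \ref{lem:dist}(ii), $\rho_i+\log r$ converges uniformly in $B_R^+$, and \eqref{wexp} gives the convergence of $\mu_i^aw_{Z_i}\circ\Psi_i$.

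Along $c$, write the shape operator of the distance spheres as $\coth\rho\,\mathrm{Id}-\Sigma$, so that $m_i=\mathrm{tr}\,\Sigma$. Since $g_+$ is Einstein, the Riccati equation reads
\[
\Sigma'+2\coth\rho\,\Sigma=T+\Sigma^2,\qquad T=W_+(\cdot,c',\cdot,c'),\qquad\mathrm{tr}\,T=0 .
\]
Therefore
\[
\Sigma(\rho)=\int_0^\rho\frac{\sinh^2t}{\sinh^2\rho}(T+\Sigma^2)\,\ud t,\qquad m_i(\rho)=\int_0^\rho\frac{\sinh^2t}{\sinh^2\rho}|\Sigma|^2\,\ud t .
\]
By \eqref{Wlimit} and \eqref{rc}, $|T(t)|\le C\eta_ie^{-2t}$. A continuity argument in the first equation gives $|\Sigma|\le C\eta_ie^{-3\rho/2}$. The second then gives $m_i\le C\eta_i^2e^{-2\rho}\le C\eta_i^2r^2$.

On bounded intervals, geodesics and parallel frames converge to the hyperbolic ones. So $T/\eta_i\to\mathsf T$, $\Sigma/\eta_i\to\mathsf S$ and $m_i/\eta_i^2\to\sm_1$. The same proof applies to base points $O_\lambda$ with $\lambda$ in a compact subset of $(0,\infty)$.
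\end{proof}

We now introduce the zeroth and first moments of the limiting defect, and a weight:
\[
I_\lambda(\rho)=\int_{\Sn}\sm_\lambda\,\ud\theta,\qquad J_\lambda(\rho)=\int_{\Sn}\theta_{n+1}\sm_\lambda\,\ud\theta,\qquad\omega(\rho)=\varphi'(\rho)^2\sinh^n\rho .
\]
Clearly $|J_\lambda|\le I_\lambda$. The quantity $I_\lambda$ is $I_1$ computed for the tensor $\sum\lambda^d\sW_d$, and $I_1$ is quadratic in the tensor and invariant under $\iota$. By \eqref{parity}, $I_\lambda(\rho)$ is therefore an \emph{even polynomial} in $\lambda$, whose terms have degrees between $4$ and $2a$.

\begin{lem}\label{lem:volume}
For all $\lambda,\rho>0$,
\be\label{JI}
J_\lambda(\rho)=\int_0^\rho K(\rho,t)\,\lambda\pa_\lambda I_\lambda(t)\,\ud t,\qquad K(\rho,t)=\pa_\rho\Big(\int_t^\rho\frac{\sinh^ns}{\sinh^n\rho}\,\ud s\Big).
\ee
The kernel satisfies $(\sinh t/\sinh\rho)^n\le K(\rho,t)\le Ce^{-2(\rho-t)}$.
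\end{lem}

\begin{proof}
In polar coordinates about $\Psi_i(O_\lambda)$, the volume element of $g_+$ is $j_i\sinh^n\rho\,\ud\rho\,\ud\theta$, where $j_i=\exp(-\int_0^\rho m_i)$. The curve $\log\lambda\mapsto\Psi_i(O_\lambda)$ has unit speed. Along it, the derivative of the distance to a point in the direction $\theta$ is $-\theta_{n+1}$. Differentiating the volume of the ball of radius $\rho$, we get
\[
\lambda\pa_\lambda\int_0^\rho\sinh^ns\int_{\Sn}j_i(s,\theta)\,\ud\theta\,\ud s=\sinh^n\rho\int_{\Sn}\theta_{n+1}j_i(\rho,\theta)\,\ud\theta .
\]
This remains true with $1-j_i$ in place of $j_i$. Integrate in $\lambda$, divide by $\eta_i^2$ and use Lemma \ref{lem:defect}. The limit is the integrated form of
\[
\int_0^\rho\lambda\pa_\lambda I_\lambda(t)\int_t^\rho\sinh^ns\,\ud s\,\ud t=\sinh^n\rho\int_0^\rho J_\lambda(t)\,\ud t .
\]
Dividing by $\sinh^n\rho$ and differentiating in $\rho$ gives \eqref{JI}.

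Since $\sinh^n\rho=\sinh^nt+n\int_t^\rho\sinh^ns\coth s\,\ud s$, we have
\[
K(\rho,t)=\frac{\sinh^nt}{\sinh^n\rho}+n\int_t^\rho\frac{\sinh^ns}{\sinh^n\rho}(\coth s-\coth\rho)\,\ud s .
\]
The last term is nonnegative, and it is at most $Ce^{-2\rho}$ because $n\ge3$.
\end{proof}

\begin{lem}\label{lem:nonzero}
If $\cW\ne0$, then $I_1\not\equiv0$.
\end{lem}

\begin{proof}
If $I_1\equiv0$, then $\mathsf T=0$ along every geodesic from $O$. The tensor $\sW$ is real analytic. Suppose it is nonzero, and let $\mathcal R(y)$ be the lowest nonzero homogeneous term of its expansion in normal coordinates $y$ at $O$. Then $\mathcal R$ satisfies both Euclidean Bianchi identities, and $\mathcal R(\cdot,y,\cdot,y)=0$.

By Cartan's formula, a closed two-form with homogeneous polynomial coefficients vanishes if its contraction with $y$ does. For a constant vector $e$, the form $\mathcal R(\cdot,\cdot,y,e)$ is closed by the two Bianchi identities, so it vanishes. The same observation now applies to the closed form $\mathcal R(e,e',\cdot,\cdot)$, for constant $e,e'$. Hence $\mathcal R=0$, a contradiction.
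\end{proof}

\begin{prop}\label{prop:sign}
Suppose that $\cW\neq0$ and $\int_0^\infty\omega I_1\,\ud\rho<\infty$. If $a<6$, or if $\cW$ has degree at most one, then
\[
\int_0^\infty\omega J_1\,\ud\rho>0 .
\]
\end{prop}

\begin{proof}
Fix $b_0\in(a,n/2)$, with $b_0<6$ if $a<6$. For $a<b\le b_0$ set $\omega_b=e^{-2(b-a)\rho}\omega$ and
\[
F(\lambda)=\int_0^\infty\omega_b(\rho)\int_0^\rho K(\rho,t)I_\lambda(t)\,\ud t\,\ud\rho .
\]

\textbf{Step 1.} \emph{$F$ is finite.} We have $\omega_b\le Ce^{(n-2b)\rho}$ and $0<n-2b<2$. By the upper bound on $K$, it suffices to bound $\int e^{(n-2b)\rho}I_\lambda\,\ud\rho$. We may take $\lambda=1$, since $D_\lambda^*\sW$ has the same form as $\sW$. Use $\sinh t/\sinh\rho\le e^{t-\rho}$ in \eqref{Sm} and apply Young's inequality twice. This gives
\[
\int_0^\infty e^{(n-2b)\rho}I_1\,\ud\rho\le C\int_{\Sn}\!\int_0^\infty e^{(n-2b)\rho}|\sW|^2\,\ud\rho\,\ud\theta\le C+C\int_{\Rp}e^{-2b\rho}|\sW|^2\,\frac{\ud Y}{r^{n+1}},
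\]
with the hyperbolic norm of $\sW$. Here $|\sW|\le Cr^2(1+|Y|)^{a-2}$ and $e^{-\rho}\le2r/(1+|Y|^2)$. The last integral converges because $b>a$.

Thus $F=\sum F_k\lambda^k$ is an even polynomial, with $4\le k\le2a$. By \eqref{JI},
\be\label{Fprime}
\lambda F'(\lambda)=\int_0^\infty\omega_bJ_\lambda\,\ud\rho .
\ee

\textbf{Step 2.} \emph{A growth bound.} By the lower bound on $K$ and Lemma \ref{lem:phi},
\[
\int_t^\infty\omega_b(\rho)K(\rho,t)\,\ud\rho\ge\sinh^nt\int_t^\infty\varphi'(\rho)^2e^{-2(b-a)\rho}\,\ud\rho\ge\frac{\omega_b(t)}{2b}.
\]
Together with $J_\lambda\le I_\lambda$ and \eqref{Fprime}, this yields
\be\label{growth}
\lambda F'(\lambda)\le\int_0^\infty\omega_bI_\lambda\,\ud\rho\le2bF(\lambda)\qquad\mbox{for all }\lambda>0 .
\ee

\textbf{Step 3.} \emph{We have $F'(1)\ge\nu F(1)$, with $\nu>0$ independent of $b$.} If $\cW$ has degree at most one, then $F=F_4\lambda^4+F_6\lambda^6\ge0$ for all $\lambda$. Both coefficients are nonnegative and we may take $\nu=4$.

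Now let $a<6$, and put $\nu=\min\{4,12-2b_0\}$. By \eqref{growth}, the even polynomial $N=2bF-\lambda F'$ is nonnegative on $\R$. So it is a sum of squares of polynomials, whose terms have degrees between $2$ and $\lfloor a\rfloor\le5$. Taking the even part of this representation, we see that $N$ is a sum of terms
\[
(s_1\lambda^d+s_2\lambda^{d+2})^2,\qquad d\in\{2,3\},\quad d\le a,
\]
with $s_2=0$ unless $d+2\le a$.

Consider the linear functional that sends $\lambda^k$ to $l_k=(k-\nu)/(2b-k)$, for $4\le k\le2a$. It sends $N$ to $F'(1)-\nu F(1)$, and all $l_k$ are nonnegative. If $d+2\le a$, put $z=2d+2\ge6$. Then $z-\nu\ge2b-z>2$, and hence
\[
l_{z-2}\,l_{z+2}=\frac{(z-\nu)^2-4}{(2b-z)^2-4}\ge\frac{(z-\nu)^2}{(2b-z)^2}=l_z^2 .
\]
The functional is thus nonnegative on each of the squares, which proves the claim.

\textbf{Step 4.} By \eqref{Fprime}, \eqref{growth} and Step 3,
\[
\int_0^\infty\omega_bJ_1\,\ud\rho\ge\frac{\nu}{2b}\int_0^\infty\omega_bI_1\,\ud\rho .
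\]
Let $b\downarrow a$ by dominated convergence and apply Lemma \ref{lem:nonzero}.
\end{proof}

\section{Blow up analysis via integral equations}\label{s:blowup}

Let $u_i$ solve \eqref{main} with exponents $q_i\in[1+\delta,p]$. Let $v_i$ be the extensions and $\tau_i=p-q_i\ge0$.

\begin{defn}\label{def:conc}
We say that $\{u_i\}$ concentrates along $Z_i=(\xi_i,\mu_i)$ if $\mu_i\to0$, $\tau_i\to0$, each $Z_i$ is a critical point of $r^av_i$, and
\[
\hat v_i:=\mu_i^{2\gamma/(q_i-1)}v_i\circ\Psi_i\to\cU\quad\mbox{locally uniformly in }\overline{\Rp}.
\]
\end{defn}

\begin{lem}\label{lem:conc}
If $\bar\xi$ is a blow up point, then a subsequence concentrates along points $Z_i\to\bar\xi$.
\end{lem}

\begin{proof}
Let $N_i=u_i^{(q_i-1)/(2\gamma)}$, and let $x_i\to\bar\xi$ satisfy $N_i(x_i)\to\infty$. Let $x_i'$ be a maximum point of
\[
\big(N_i(x_i)^{-1/2}-\mathrm{dist}_g(x_i,\cdot)\big)N_i ,
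\]
and put $\mu_i'=1/N_i(x_i')$. Then $x_i'\to\bar\xi$, $\mu_i'\to0$, and $N_i\le2/\mu_i'$ on balls $B_{R_i\mu_i'}(x_i')$ with $R_i\to\infty$.

Rescale $v_i$ at $(x_i',\mu_i')$ as in Definition \ref{def:conc}. The rescaled functions are positive, equal $1$ at the origin, and have locally bounded traces. By Proposition \ref{prop:local} they converge locally uniformly in $\overline{\Rp}$, and in $C^2_{loc}(\Rp)$. By Theorem \ref{thm:liouville}, $q_i\to p$ and the limit is some $\cU_{\xi,\lambda}$.

The function $r^a\cU_{\xi,\lambda}$ has a strict maximum at $(\xi,\lambda)$. So $r^av_i$ has a critical point $Z_i$ whose rescaled position tends to $(\xi,\lambda)$. Centering the coordinates at $Z_i$ changes the limit to $\cU$.
\end{proof}

We next study the linear problem that will appear in the limit. We use the following comparison principle:
\be\label{cp}
\mbox{if }Lf\ge0,\ \pa_\gamma f\ge0\mbox{ weakly, and }f_-\le f_0\mbox{ for some }f_0\in\dot H,\mbox{ then }f\ge0 .
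\ee
To see this, apply the Caccioppoli inequality to the subsolution $f_-$:
\[
\int_{B_R^+}r^{1-2\gamma}|\nabla f_-|^2\le C\int_{B_{2R}^+\setminus B_R^+}r^{1-2\gamma}|Y|^{-2}f_0^2 .
\]
The right side tends to $0$ by Hardy's inequality. So $f_-$ is constant, and the constant is zero since $f_-\le f_0$.

\begin{prop}\label{prop:linear}
Let $c_0\ge0$, $\tau\ge0$, and let $e\ge0$ be bounded on bounded sets. Let $\Phi\in C(\overline{\Rp})$, with trace $\phi$, be a weak solution of
\be\label{linear}
L\Phi=r^{1-2\gamma}e,\qquad\pa_\gamma\Phi=h:=pU^{p-1}\phi-\tau U^p\log U ,
\ee
such that $(\Phi-c_0)_-\in\dot H$. Then $\int r^{1-2\gamma}e\,(1+|Y|)^{-2a}\ud Y<\infty$, and there is $c_1\ge c_0$ such that
\be\label{poho}
ac_1\int_{\R^n}U^p+\frac{a\tau}{p+1}\int_{\R^n}U^{p+1}+\int_{\Rp}r^{1-2\gamma}e\,\dot\cU\,\ud Y=0 .
\ee
If $e=0$ and $\nabla(r^a\Phi)(O)=0$, then $c_1=\tau=0$ and $\Phi=0$.
\end{prop}

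\begin{proof}
Since $\phi_-\in L^{p+1}$, we have $h_-\in L^{(p+1)/p}(\R^n)$. Let $S^-\in\dot H$ be the nonnegative solution of $LS^-=0$, $\pa_\gamma S^-=h_-$. Let $S_R\in\dot H$ be the solution with interior datum $r^{1-2\gamma}e$ and boundary datum $h_+$, both cut off to $|Y|<R$. By \eqref{cp},
\[
\Phi-c_0+S^--S_R\ge0 .
\]
As $R\to\infty$, these functions decrease to a nonnegative solution of the homogeneous Neumann problem. It is constant by the Harnack inequality, and we denote it by $c_1-c_0$. Taking traces gives the integral equation
\be\label{IE}
\phi(x)=c_1+\int_{\R^n}G(x,(y,0))h(y)\,\ud y+\int_{\Rp}G(x,Y)\,r^{1-2\gamma}e\,\ud Y ,
\ee
with absolutely convergent integrals. At $x=0$ this proves the first assertion, and it shows that $\int U|h|$ and $\int U^p|\phi|$ are finite.

By \eqref{normal}, $\dot\cU(Y)=\int G(x,Y)\,pU^{p-1}\dot U\,\ud x$, and $|\dot U|\le aU$. Multiply \eqref{IE} by $pU^{p-1}\dot U$ and integrate. Fubini's theorem applies, and the terms containing $\phi$ cancel. Scaling gives
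\[
\int pU^{p-1}\dot U=a\int U^p,\qquad\int\dot U\,U^p\log U=-\frac a{p+1}\int U^{p+1},
\]
and \eqref{poho} follows.

If $e=0$, then \eqref{poho} gives $c_1=\tau=0$. Stereographic projection turns $\phi/U$ into a function $f\in L^1(\Sn)$ with $f=p\,\mathcal Kf$, where $\mathcal K$ is the Riesz potential of order $2\gamma$ normalized by $\mathcal K1=1$. On spherical harmonics of degree $k$ it acts by the factor $\prod_{j<k}\frac{a+j}{n-a+j}$; see \cite{Be}. This factor equals $1/p$ only for $k=1$. So, as in \cite{DDS,LX}, $\phi$ is a derivative of $U_{\xi,\lambda}$ in some direction $\vartheta\in\R^{n+1}$ of the parameters.

Since $\Phi=\int G(x,\cdot)h\,\ud x$, it is the same derivative of $\cU_{\xi,\lambda}$. That is, $r^a\Phi=-\varphi'(\rho)\langle\vartheta,\theta\rangle$. The gradient of this function at $O$ is $-\varphi''(0)\vartheta$, so $\vartheta=0$.
\end{proof}

The following sign restriction holds in every dimension.

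\begin{prop}\label{prop:key}
Suppose that $X$ is not hyperbolic space and that $\{u_i\}$ concentrates along $Z_i\to\bar\xi$. Let $\cW$ be a limit in \eqref{Wlimit}. Then
\[
\cW\ne0,\qquad\int_0^\infty\omega I_1\,\ud\rho<\infty,\qquad\int_0^\infty\omega J_1\,\ud\rho\le0 .
\]
\end{prop}

\begin{proof}
Multiply $v_i$ by $\mu_i^{2\gamma/(q_i-1)-a}$ and keep the notation $v_i$. Then $\hat v_i=\mu_i^av_i\circ\Psi_i$, and
\[
\cQ(v_i,\zeta)=\int_Mf_i(v_i)\zeta,\qquad f_i(t)=t^p(\mu_i^at)^{-\tau_i}.
\]
Let $w_i=w_{Z_i}$ and $\hat w_i=\mu_i^aw_i\circ\Psi_i$. Let $\Theta_i$ be given by Proposition \ref{prop:far}.

\textbf{Step 1.} \emph{A global lower bound.} By Lemma \ref{lem:dist}(i), $\|w_i\|_{L^{p+1}(M)}\le C$ and $\mu_i^aw_i\le C$. For large $i$ we have $2a(q_i-1)\ge3\gamma$, and hence on $M$
\[
f_i(w_i)-w_i^p\ge-C\tau_iw_i^p,\qquad0\le f_i'(w_i)\le C\mu_i^{-2\gamma}\big(1+\mathrm{dist}_g(\xi_i,\cdot)/\mu_i\big)^{-3\gamma}.
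\]
Fix $R_0$, independent of $i$, so large that $f_i'(w_i)$ has norm at most $1/(2C_0)$ in $L^{n/(2\gamma)}(M\setminus B_{R_0\mu_i}(\xi_i))$. Put
\[
\va_i=\eta_i^2+\tau_i+\sup_{|x|\le R_0}|\hat v_i-\hat w_i|(x,0),\qquad\zeta_i=(v_i-w_i-\Theta_i)_- .
\]
The function $f_i$ is convex and increasing, and $\Theta_i\ge0$. By Propositions \ref{prop:sub} and \ref{prop:far}, for $0\le\zeta\in H$ we have
\[
\cQ(v_i-w_i-\Theta_i,\zeta)\ge\int_M\big(f_i(v_i)-w_i^p\big)\zeta\ge\int_M\Big(f_i'(w_i)(v_i-w_i-\Theta_i)-C\tau_iw_i^p\Big)\zeta .
\]
Taking $\zeta=\zeta_i$ gives
\[
\cQ(\zeta_i,\zeta_i)\le\int_Mf_i'(w_i)\zeta_i^2+C\tau_i\|\zeta_i\|_{L^{p+1}(M)}.
\]
On $B_{R_0\mu_i}(\xi_i)$ we have $\zeta_i\le C\mu_i^{-a}\va_i$, because $\Theta_i\le C\mu_i^a$ and $\mu_i^{2a}\le\va_i$. This ball therefore contributes at most $C\va_i^2$ to the integral. Its complement contributes at most $\frac12\cQ(\zeta_i,\zeta_i)$, by H\"older's inequality and \eqref{coercive}. We conclude that
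\be\label{neg}
\|\zeta_i\|_H+\|\zeta_i\|_{L^{p+1}(M)}\le C\va_i .
\ee

\textbf{Step 2.} \emph{The limit problem.} Let $\Phi_i=(\hat v_i-\hat w_i)/\va_i$. By Proposition \ref{prop:sub} and Lemma \ref{lem:defect}, on each $B_R^+$ and for large $i$,
\begin{align*}
-\mathrm{div}_{\bar g_i}(r^{1-2\gamma}\nabla\Phi_i)+r^{1-2\gamma}\mu_i^2(E\circ\Psi_i)\Phi_i&=r^{1-2\gamma}e_i,\qquad e_i=\va_i^{-1}r^{-a-2}|\varphi'(\rho_i)|\,m_i,\\
\pa_\gamma\Phi_i&=\frac{\hat v_i^{q_i}-\hat w_i^{q_i}}{\hat v_i-\hat w_i}\,\Phi_i+\frac{\hat w_i^{q_i}-\hat w_i^p}{\va_i}.
\end{align*}
We may assume that $\eta_i^2/\va_i\to\sigma$ and $\tau_i/\va_i\to\tau$. By Lemma \ref{lem:defect} and $|\varphi'(\rho_i)|\le Cr^a$, the functions $e_i$ are bounded on $B_R^+$ and converge a.e.\ to
\[
e=\sigma\,r^{-a-2}|\varphi'(\rho)|\,\sm_1 .
\]
The two quotients in the boundary condition converge locally uniformly to $pU^{p-1}$ and $-\tau U^p\log U$.

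Let $\hat\zeta_i=\va_i^{-1}\mu_i^a\zeta_i\circ\Psi_i$, so that $(\Phi_i)_-\le\hat\zeta_i$. The energy and the $L^{p+1}$ norm of the trace are scale invariant. By \eqref{neg}, they are bounded for $\hat\zeta_i$ on $B_R^+$, by a constant independent of $R$. The Poincar\'e inequality and Proposition \ref{prop:local}(i) give $\Phi_i\ge-C(R)$ in $B_R^+$. Since $|\Phi_i(0)|\le1$, part (ii) applied to $\Phi_i+C(2R)$ bounds $\Phi_i$ from above. By part (iii) and interior estimates, $\Phi_i$ converges locally uniformly in $\overline{\Rp}$, and in $C^1_{loc}(\Rp)$, to a weak solution $\Phi$ of \eqref{linear}.

By Proposition \ref{prop:far}, $\va_i^{-1}\mu_i^a\Theta_i\circ\Psi_i$ converges locally uniformly to the constant
\be\label{c0}
c_0=\sigma\,\Theta(\bar\xi)\lim_{i\to\infty}(\mu_i^a/\eta_i)^2 .
\ee
Hence $\hat\zeta_i\to(\Phi-c_0)_-$, and this function belongs to $\dot H$ by lower semicontinuity. Both $r^av_i$ and $r^aw_i$ are critical at $Z_i$, so $\nabla(r^a\Phi)(O)=0$. Finally, the definition of $\va_i$ gives
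\be\label{one}
\sigma+\tau+\sup_{|x|\le R_0}|\Phi(x,0)|=1 .
\ee

\textbf{Step 3.} \emph{Conclusion.} If $\sigma=0$, then $e=0$, and Proposition \ref{prop:linear} gives $\tau=0$ and $\Phi=0$. This contradicts \eqref{one}, so $\sigma>0$.

We have $r^{1-2\gamma}r^{-2a-2}=r^{-n-1}$. By \eqref{dotU} and Proposition \ref{prop:linear}, it follows that $\int\omega I_1<\infty$ and that \eqref{poho} reads
\[
ac_1\int_{\R^n}U^p+\frac{a\tau}{p+1}\int_{\R^n}U^{p+1}+\sigma\int_0^\infty\omega J_1\,\ud\rho=0,\qquad c_1\ge c_0\ge0 .
\]
Thus $\int\omega J_1\le0$. If $\cW$ were zero, we would have $J_1=0$ and $\mu_i^a/\eta_i\to1$. Then $c_0>0$ by \eqref{c0}, and the last identity would fail.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemma \ref{lem:conc}, a subsequence concentrates along points $Z_i=(\xi_i,\mu_i)\to\bar\xi$. Comparing Propositions \ref{prop:sign} and \ref{prop:key}, we find that $a\ge6$ and that $\cW$ is a nonzero polynomial tensor of degree at least two. The first fact says that $n\ge12+2\gamma$.

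By the second, some term with $j\ge2$ in \eqref{eta} is comparable to $\eta_i$. So $\eta_i\le C\mu_i^4$, and
\[
|\bar W(\xi_i)|\le C\mu_i^2,\qquad|\pa\bar W(\xi_i)|\le C\mu_i .
\]
The boundary $M$ is totally geodesic for $\bar g$. By the Gauss equation, $W_g$ is the trace-free part of the restriction of $\bar W$ to $TM$. Hence $W_g$ and $\nabla W_g$ vanish at $\bar\xi$.

Suppose that $g$ is conformally flat near $\bar\xi$. There the coefficients in \eqref{FG} agree, below order $n$, with those of a hyperbolic metric \cite[Chapter 7]{FG}. So the derivatives of $\bar W$ of order at most $n-3$ vanish at $\xi_i$ for large $i$. This gives $\cW=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In each of the three cases, Theorem \ref{thm:local} shows that no sequence of solutions has a blow up point. Since $M$ is compact, $u\le C$ for all solutions.

Taking $\zeta=v$ in \eqref{weak} and using \eqref{coercive}, we get $\int_Mu^2\le C\int_Mu^{q+1}$. As $q\ge1+\delta$, this gives $\max_Mu\ge1/C$. The Harnack inequality for $v$ on the connected manifold $\bar X$ then yields $1/C\le v\le C$.

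The coefficients of $\cQ$ have bounded tangential derivatives of every order in the collar. Differentiating the equation tangentially and applying Proposition \ref{prop:local}, as in \cite{JLX1,KMW1}, bounds $u$ in $C^2(M)$. The bound for $1/u$ follows.
\end{proof}

\appendix

\section{Local estimates for degenerate equations}

We use the De Giorgi--Nash--Moser estimates for the weight $r^{1-2\gamma}$ in the following form. They are due to Fabes--Kenig--Serapioni \cite{FKS}; for the boundary terms see \cite{CaS,JLX1,KMW1}.

\begin{prop}\label{prop:local}
Let $f$ be a weak solution of
\[
-\mathrm{div}(r^{1-2\gamma}\nabla f)=r^{1-2\gamma}(b_1f+b_2)\ \mbox{ in }B_{2R}^+,\qquad\pa_\gamma f=b_3f+b_4\ \mbox{ on }\{r=0\},
\]
for a metric $\ud r^2+g_r$ uniformly equivalent to the Euclidean one, with bounded $b_1,\dots,b_4$. Let $k=\|b_2\|_\infty+\|b_4\|_\infty$, and let $\|\cdot\|$ be the norm of $L^2(B_{2R}^+,r^{1-2\gamma}\ud Y)$. Then:
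\begin{itemize}
\item[(i)] $\sup_{B_R^+}f_-\le C(\|f_-\|+k)$;
\item[(ii)] if $f\ge0$, then $\sup_{B_R^+}f\le C(\inf_{B_R^+}f+k)$;
\item[(iii)] $\|f\|_{C^\alpha(\overline{B_R^+})}+\|f\|_{H^1(B_R^+,\,r^{1-2\gamma}\ud Y)}\le C(\|f\|+k)$.
\end{itemize}
The constants $C$ and $\alpha\in(0,1)$ depend only on $n,\gamma,R$, the equivalence constant, $\|b_1\|_\infty$ and $\|b_3\|_\infty$.
\end{prop}

\end{document}
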